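\documentclass{article}
\usepackage[fleqn]{amsmath}
\usepackage{amssymb,amsthm}
\usepackage[a4paper]{geometry}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{\large\bf The Kashiwara--Miwa model and Onsager's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The largest transfer-matrix eigenvalue of the $N$-state Kashiwara--Miwa model with charge-conjugation boundary conditions is computed in closed form for every even $N$, every system size and every value of the temperature-like nome. Up to an explicit factor per site, it is the Onsager--Kaufman product of an Ising model. The proof shows that an auxiliary transfer matrix annihilates the dominant eigenvector, and uses neither a string hypothesis nor an analyticity assumption. The formula yields the free energy, its critical singularity and the exact finite-size corrections. At the critical point, it gives the ground-state energy of the twisted Fateev--Zamolodchikov $\mathbb Z_N$ chain at any length.
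\end{abstract}

\section{Introduction}

Onsager and Kaufman solved the Ising model on a cylinder of arbitrary circumference \cite{onsager,kaufman}. The largest eigenvalue of its transfer matrix is an explicit finite product, from which the free energy and all finite-size corrections can be read off. Most other integrable lattice models are understood far less completely. Their finite-size eigenvalues are known only implicitly, and the usual derivations of their free energies assume either a pattern for the Bethe roots or a domain of analyticity \cite{baxterbook}.

A natural family containing the Ising model was found by Kashiwara and Miwa \cite{km,hy}. Its members have $N$ states per site, positive nearest-neighbour weights and a temperature-like nome $p$. The case $N=2$ is the Ising model. The case $p=0$ is the self-dual $\mathbb Z_N$ model of Fateev and Zamolodchikov \cite{fz}, whose scaling limit is expected to be the parafermionic conformal field theory \cite{zf85,zf86}. The free energy has been obtained from inversion relations under analyticity assumptions \cite{jmo,zhou}, and from Bethe equations under a string hypothesis \cite{yamada,ray}. Finite-size spectra at $p=0$ have been studied numerically \cite{alcaraz}. To our knowledge, no counterpart of the Onsager--Kaufman product has been found for general $N$.

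In this article we obtain such a product for every even $N$, for the boundary condition in which spins are conjugated across a seam of the cylinder. With this twist, the $N$-state model at nome $p$ has the same largest eigenvalue as the Ising model at nome $p^{N/2}$, up to an explicit factor per site. It also shares a family of lower eigenvalues with that Ising model.

The proof involves an auxiliary transfer matrix of the kind constructed in \cite{bs,hy,yamada}. The twist makes it anticommute with a symmetry of the model. Hagendorf \cite{hagendorf} observed such an anticommutation in the twisted nineteen-vertex model, and showed that a zero eigenvalue of the auxiliary matrix turns the fusion relation into an explicit eigenvalue. This was developed further in \cite{hmd}, and a similar effect is known in field theory \cite{ls}. Here we prove by a positivity argument that the auxiliary matrix annihilates the \emph{dominant} eigenvector. The functional equation that remains is the one solved by Baxter for the Ising model \cite[chapter 7]{baxterbook}.

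Section \ref{sec:model} defines the model and states the results. In section \ref{sec:relations} we construct the auxiliary transfer matrix, and in section \ref{sec:zero} we prove that it vanishes on the dominant eigenvector. The eigenvalue is determined and analysed in section \ref{sec:eigenvalue}. Section \ref{sec:conclusion} lists some remaining questions.

\section{The Kashiwara--Miwa model}
\label{sec:model}

\paragraph{Spins and weights.} Throughout, $N\geq 2$ is even, $-1<p<1$, and
\[
\lambda=\frac{\pi}{2N},\qquad \bar u=\lambda-u .
\]
We use the Jacobi theta functions $\theta_i(x,p)$ of \cite{ww}, and the following multiples of $\theta_1$ and $\theta_4$:
\[
s(x)=\sin x\prod_{n\geq1}(1-2p^{2n}\cos 2x+p^{4n}),\qquad
c(x)=\prod_{n\geq1}(1-2p^{2n-1}\cos 2x+p^{4n-2}).
\]
Spins take values in the $N$-element set $\mathcal X=2\lambda\mathbb Z/\pi\mathbb Z$. Define functions $r_u,t_u$ on $2\lambda\mathbb Z$ by $r_u(0)=t_u(0)=1$ and
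\begin{equation}
\frac{r_u(z+\lambda)}{r_u(z-\lambda)}=\frac{s(z-u)}{s(z+u)},\qquad
\frac{t_u(z+\lambda)}{t_u(z-\lambda)}=\frac{c(z-u)}{c(z+u)},\qquad z\in\lambda+2\lambda\mathbb Z.
\label{eq:rec}
\end{equation}
They are even and $\pi$-periodic. The edge and site weights are
\[
W_u(x,y)=r_u(x-y)\,t_u(x+y),\qquad S(x)=c(2x)/c(0).
\]
These are the weights of \cite[equations (39)--(41)]{baxter02} with $\zeta=0$. They are symmetric in $x,y$, invariant under $(x,y)\to(-x,-y)$, and positive for $|u|<\lambda$. From \eqref{eq:rec} we find
\begin{equation}
W_0=1,\qquad W_uW_{-u}=1,\qquad W_\lambda(x,y)=\delta_{xy}/S(x).
\label{eq:initial}
\end{equation}
We also set
\[
\sigma(u)=s(u)c(u),\qquad D(u)=\prod_{k=1}^{N/2}\sigma\bigl(u+(2k-1)\lambda\bigr).
\]
The arguments of $r_u$ and $t_u$ can be brought to $[0,\pi/2]$. Hence $D(u)W_u(x,y)$ is a product of theta functions, and is entire in $u$.

\paragraph{Transfer matrix.} We consider a square lattice drawn diagonally, with $L\geq1$ spins per row. A row $x\in\mathcal X^L$ is extended to a sequence by the charge-conjugation boundary condition
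\begin{equation}
x_{j+L}=-x_j .
\label{eq:twist}
\end{equation}
The same convention applies to all other sequences indexed by $j$, including sequences of signs. The transfer matrix acts on functions on $\mathcal X^L$ and has the entries
\begin{equation}
T(u)_{yx}=\prod_{j=1}^L S(x_j)\,W_u(y_j,x_j)\,W_{\bar u}(y_j,x_{j+1}).
\label{eq:T}
\end{equation}
By \eqref{eq:initial}, $T(\lambda)$ is the identity, and $T(0)$ is the permutation matrix of the twisted translation $y_j=x_{j+1}$. The matrices $T(u)$ commute, as we recall in section \ref{sec:relations}. The Perron--Frobenius vector $\Psi$ of $T(\lambda/2)$ is therefore a common eigenvector,
\[
T(u)\Psi=\Lambda(u)\Psi .
\]
For $0<u<\lambda$, the number $\Lambda(u)$ is the largest eigenvalue of $T(u)$.

\paragraph{Product formula.} Let $\vartheta_i(u)=\theta_i(Nu,p^{N/2})$, and define
\begin{gather*}
k'=\frac{\vartheta_4(0)^2}{\vartheta_3(0)^2},\qquad
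\xi(u)=\frac{\vartheta_3(0)^2}{\vartheta_2(0)^2}\,\frac{\vartheta_1(u)\vartheta_2(u)}{\vartheta_3(u)\vartheta_4(u)},\\
\rho(u)=\frac{\vartheta_3(u)\vartheta_4(u)}{\vartheta_3(0)\vartheta_4(0)}\left(\frac{D(0)D(\lambda)}{D(u)D(\bar u)}\right)^2 .
\end{gather*}
Fractional powers of the nome cancel in these expressions. At $p=0$ we have $k'=1$ and $\xi(u)=\frac12\sin 2Nu$. Finally, we need the dispersion relation and the momenta of the Ising model,
\[
\omega(\varphi)=\sqrt{1+k'^2-2k'\cos\varphi},\qquad \varphi_m=\frac{(2m-1)\pi}{L},\qquad \omega_m=\omega(\varphi_m).
\]

\begin{theorem}
\label{thm:main}
Let $N$ be even, $L\geq1$ and $-1<p<1$.
\begin{itemize}
\item[(i)] The dominant eigenvalue satisfies
\begin{equation}
\Lambda(u)^2=\rho(u)^L\prod_{m=1}^L\bigl(1+\omega_m\,\xi(u)\bigr).
\label{eq:main}
\end{equation}
\item[(ii)] For every subset $I\subseteq\{1,\dots,\lfloor L/2\rfloor\}$, the matrices $T(u)$ have a common eigenvector with eigenvalue
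\[
\Lambda_I(u)=\Lambda(u)\prod_{m\in I}\frac{1-\omega_m\xi(u)}{1+\omega_m\xi(u)} .
\]
\end{itemize}
\end{theorem}

\paragraph{From finite size to critical behaviour.} The thermodynamic limit follows from \eqref{eq:main}.

\begin{corollary}
\label{cor:free}
Fix $0<u<\lambda$. The limit $\kappa=\lim_{L\to\infty}\Lambda(u)^{1/L}$ is given by
\[
\ln\kappa=\frac12\ln\rho(u)+\frac1{4\pi}\int_{-\pi}^{\pi}\ln\bigl(1+\omega(\varphi)\xi(u)\bigr)\,\mathrm d\varphi ,
\]
and is the same for periodic boundary conditions. It is real-analytic in $p$ for $p\neq0$. Near $p=0$, it has the form
\[
\ln\kappa=\text{(analytic)}-\frac{4N}{\pi}\sin(2Nu)\,p^N\ln|p|\,\bigl(1+O(p)\bigr).
\]
For $p\neq0$ there is a constant $C\neq0$ such that $\ln\Lambda(u)-L\ln\kappa\sim CL^{-1/2}e^{-L/\ell}$ as $L\to\infty$, where $\ell=1/|\ln k'|$.
\end{corollary}

The specific-heat exponent is thus $\alpha=2-N$, with a logarithm. The length $\ell\sim\frac18|p|^{-N/2}$ diverges with the exponent $\nu=N/2$ required by hyperscaling.

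At $p=0$ the transfer matrix generates the Fateev--Zamolodchikov quantum chain. Let $Z_j$ be multiplication by $e^{2\ii x_j}$, and let $X_j$ shift $x_j$ by $2\lambda$. The Hamiltonian is
\[
H=-\sum_{j=1}^L\sum_{n=1}^{N-1}\frac{X_j^n+(Z_jZ_{j+1}^{-1})^n}{\sin(\pi n/N)},\qquad Z_{L+1}=Z_1^{-1}.
\]

\begin{corollary}
\label{cor:chain}
For even $N$ and any $L$, the ground-state energy of $H$ is
\begin{equation}
E_0=-\frac{N}{\sin(\pi/2L)}-2L\sum_{k=1}^{N/2-1}\cot\frac{\pi k}{N}.
\label{eq:energy}
\end{equation}
The spectrum also contains $E_0+4N\sum_{m\in I}\sin(\varphi_m/2)$ for every $I\subseteq\{1,\dots,\lfloor L/2\rfloor\}$.
\end{corollary}

As an example, take $N=4$ and $L=1$. On the subspace where $X^2=1$ we have $H=-2-2\sqrt2\,(X+Z^2)$, and $X,Z^2$ are anticommuting involutions. Hence $E_0=-6$, in agreement with \eqref{eq:energy}.

For large $L$, the leading finite-size correction in \eqref{eq:energy} is $-\pi N/(12L)$. Conformal field theory predicts $-\pi v(c_N-24h_N)/(6L)$, where $v=N$ is the velocity, $c_N=2(N-1)/(N+2)$ is the central charge, and $h_N=(N-2)/(16(N+2))$ is the lowest weight of a charge-conjugation disorder field \cite{zf85,zf86,alcaraz}. Since $c_N-24h_N=1/2$, corollary \ref{cor:chain} proves this prediction for all even $N$.

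\section{Functional relations}
\label{sec:relations}

In this section we derive two relations between $T(u)$ and an auxiliary transfer matrix. Relations of this kind are known for periodic boundary conditions \cite{bs,yamada}. We give full proofs, because the signs produced by the twist are essential. All identities are identities of meromorphic functions of the spectral parameters.

\paragraph{Star--triangle relation.} The only property of the model that we take from the literature is the following \cite{km,hy} (see also \cite[equation (1)]{baxter02}). If $u_1+u_2+u_3=\lambda$, then for all $a_1,a_2,a_3\in\mathcal X$
\begin{equation}
\sum_{z\in\mathcal X}S(z)\prod_{i=1}^3W_{\bar u_i}(a_i,z)=R\;W_{u_1}(a_2,a_3)W_{u_2}(a_1,a_3)W_{u_3}(a_1,a_2).
\label{eq:str}
\end{equation}
Here $R$ does not depend on the spins, so it equals the left-hand side at $a_1=a_2=a_3=0$. The relation extends from $p>0$ to $-1<p<1$ by analyticity. The choice $(u_1,u_2,u_3)=(u,-u,\lambda)$ gives
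\begin{equation}
\sum_{z\in\mathcal X}S(z)W_{\lambda-u}(a,z)W_{\lambda+u}(b,z)=\chi(u)\,\delta_{ab}/S(a).
\label{eq:inv}
\end{equation}
Setting $a=b=0$ shows that $\chi$ is even and $\chi(0)=1$.

The product of two transfer matrices is
\begin{equation}
\bigl(T(u)T(v)\bigr)_{yx}=\prod_{j=1}^LS(x_j)\,U_{u,v}(y_{j-1},x_j|y_j,x_{j+1}),
\label{eq:TT}
\end{equation}
where $U_{u,v}(a,b|a',b')=\sum_zS(z)W_{\bar u}(a,z)W_v(b,z)W_u(a',z)W_{\bar v}(b',z)$. We multiply this sum by $W_{u-v}(a,b)$, replace the triangle $abz$ by a star, and then sum over $z$. Both steps use \eqref{eq:str} with the parameters $v,\bar u,u-v$, so that $R$ cancels:
\[
W_{u-v}(a,b)\,U_{u,v}(a,b|a',b')=U_{v,u}(a,b|a',b')\,W_{u-v}(a',b').
\]
The factors $W_{u-v}$ telescope in \eqref{eq:TT}, since $W_{u-v}(-a,-b)=W_{u-v}(a,b)$. Thus $T(u)$ and $T(v)$ commute.

\paragraph{Local identities.} We abbreviate
\[
[x,y]=s(x-y)\,c(x+y),\qquad [y,x\pm u]=[y,x+u][y,x-u].
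\]
The bracket changes sign if its arguments are exchanged, if both are negated, or if one is shifted by $\pi$. Weierstrass' three-term identity for theta functions \cite{ww} reads
\begin{equation}
[a,x][b,y]-[a,y][b,x]=[a,b][x,y].
\label{eq:W}
\end{equation}
In particular, the functions $x\mapsto[a,x]$, $a\in\mathbb C$, span a space of dimension two.

\begin{lemma}
For $\epsilon,\delta=\pm1$ we have
\begin{gather}
\textstyle\sum_{\delta}\delta\,[a,x+\delta v][b,x-\delta v]=s(2v)\,c(2x)\,[a,b],\label{eq:sum}\\
[y-\epsilon u,x]\,[y+\epsilon v,x+\delta(v-u)]=[y,x-\delta u]\,[y+\epsilon(v-u),x+\delta v].\label{eq:swap}
\end{gather}
If $x,y\in\lambda\mathbb Z$ and $y-x$ is an odd multiple of $\lambda$, then there is a function $w_u(y,x)$ with
\begin{equation}
W_u(y+\epsilon\lambda,x)=w_u(y,x)[y-\epsilon u,x],\qquad W_u(y,x+\delta\lambda)=w_u(y,x)[y,x-\delta u].
\label{eq:w}
\end{equation}
If $x,y\in2\lambda\mathbb Z$, then
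\begin{equation}
[y,x\pm u]\,W_{u+\lambda}(y,x)=-\sigma(u)^2\,W_{u-\lambda}(y,x).
\label{eq:contig}
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{eq:sum} is a special case of \eqref{eq:W}. In \eqref{eq:swap}, the two sides consist of the same four theta functions, both for $\delta=\epsilon$ and for $\delta=-\epsilon$. Equation \eqref{eq:w} restates \eqref{eq:rec}, with
\[
w_u(y,x)=\frac{r_u(y-x+\lambda)\,t_u(y+x+\lambda)}{s(y-x-u)\,c(y+x-u)}.
\]
For \eqref{eq:contig}, note that $d\mapsto s(d-u)s(d+u)r_{u+\lambda}(d)$ obeys the recursion defining $r_{u-\lambda}$, and equals $-s(u)^2$ at $d=0$. Likewise, $c(d-u)c(d+u)t_{u+\lambda}(d)=c(u)^2t_{u-\lambda}(d)$.
\end{proof}

\paragraph{Auxiliary transfer matrix.} Let $\mathcal X'=\lambda+\mathcal X$. Sums and differences of two elements of $\mathcal X'$ lie in $\mathcal X$. Hence \eqref{eq:T} also defines a matrix $T'(u)$ with $x,y\in\mathcal X'^L$, and its entries are positive for $0<u<\lambda$. The auxiliary transfer matrix $A(v)$ maps functions on $\mathcal X^L$ to functions on $\mathcal X'^L$:
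\begin{equation}
\bigl(A(v)f\bigr)(y)=\sum_{\epsilon\in\{\pm1\}^L}f(y+\lambda\epsilon)\prod_{j=1}^L\frac{\epsilon_j\,[y_j+\epsilon_j\bar v,\;y_{j+1}+\epsilon_{j+1}v]}{S(y_j)} .
\label{eq:A}
\end{equation}
In such formulas we use real representatives of the spins that satisfy \eqref{eq:twist}. The choice is irrelevant, because each spin occurs an even number of times as an argument of a bracket.

\begin{proposition}
\label{prop:intertwine}
We have $A(v)T(u)=T'(u)A(v)$.
\end{proposition}

\begin{proof}
Let $w=\prod_jw_u(y_j,x_j)w_{\bar u}(y_j,x_{j+1})$. By \eqref{eq:w},
\begin{equation}
\bigl(A(v)T(u)\bigr)_{yx}=w\,G'\prod_j\frac{S(x_j)}{S(y_j)},\qquad
\bigl(T'(u)A(v)\bigr)_{yx}=(-1)^Lw\,G,
\label{eq:entries}
\end{equation}
where
\begin{align}
G'&=\sum_\epsilon\prod_j\epsilon_j[y_j-\epsilon_ju,x_j][y_j-\epsilon_j\bar u,x_{j+1}][y_j+\epsilon_j\bar v,y_{j+1}+\epsilon_{j+1}v],\nonumber\\
G&=\sum_\delta\prod_j\delta_j[y_j,x_j-\delta_ju][y_j,x_{j+1}-\delta_{j+1}\bar u][x_j+\delta_jv,x_{j+1}+\delta_{j+1}\bar v].
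\label{eq:G}
\end{align}
In the second product the intermediate row is $x+\lambda\delta$, so that $\epsilon=-\delta$ in \eqref{eq:A}.

Put $b=v-u$ and consider
\begin{align*}
\Sigma=\sum_{\epsilon,\delta}\prod_j\epsilon_j\delta_j\,&[y_j-\epsilon_ju,x_j]\,[y_j+\epsilon_jv,x_j+\delta_jb]\\
\times\,&[y_j-\epsilon_j\bar u,x_{j+1}]\,[y_j+\epsilon_j\bar v,x_{j+1}-\delta_{j+1}b].
\end{align*}
The factor $\delta_j[y_j+\epsilon_jv,x_j+\delta_jb]$ is $L$-periodic in $j$, so we may raise its index by one. Summing over the $\delta_{j+1}$ with \eqref{eq:sum} then gives $\Sigma=(-s(2b))^LG'\prod_jc(2x_j)$.

Alternatively, we apply \eqref{eq:swap} to each of the two lines and obtain
\begin{align*}
\Sigma=\sum_{\epsilon,\delta}\prod_j\epsilon_j\delta_j\,&[y_j,x_j-\delta_ju]\,[y_j+\epsilon_jb,x_j+\delta_jv]\\
\times\,&[y_j,x_{j+1}-\delta_{j+1}\bar u]\,[y_j-\epsilon_jb,x_{j+1}+\delta_{j+1}\bar v].
\end{align*}
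Summing over the $\epsilon_j$ gives $\Sigma=s(2b)^LG\prod_jc(2y_j)$. The two expressions in \eqref{eq:entries} are therefore equal.
\end{proof}

The second relation is of Baxter's $TQ$ type, with $T(u)$ in the role of the $Q$-operator.

\begin{proposition}
\label{prop:TQ}
There is a matrix $B(u)$ such that
\[
B(u)A(u)=\bigl(s(2u)\sigma(\bar u)^2\bigr)^L\,T(u+\lambda)-\bigl(-s(2\bar u)\sigma(u)^2\bigr)^L\,T(u-\lambda).
\]
\end{proposition}

\begin{proof}
For $y\in2\lambda\mathbb Z$ and $z\in\lambda+2\lambda\mathbb Z$, let $V_u(y,z)=w_{u+\lambda}(y,z)[y,z\pm(u+\lambda)]$. By \eqref{eq:w},
\[
V_u(y,x+\delta\lambda)=W_{u+\lambda}(y,x)\,[y,x-\delta u].
\]
In particular, $V_u$ changes sign when an argument is shifted by $\pi$. Hence
\[
B(u)_{yz}=c(0)^{-L}\prod_jS(z_j)V_u(y_j,z_j)V_{\bar u}(y_j,z_{j+1})
\]
is well defined for $y\in\mathcal X^L$ and $z\in\mathcal X'^L$. As in \eqref{eq:entries}, we find
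\begin{equation}
\bigl(B(u)A(u)\bigr)_{yx}=(-c(0))^{-L}\,G\prod_jW_{u+\lambda}(y_j,x_j)W_{\bar u+\lambda}(y_j,x_{j+1}),
\label{eq:BA}
\end{equation}
where $G$ is the sum \eqref{eq:G} at $v=u$.

To evaluate $G$, choose numbers $\eta_j$ with $[y_j,\eta_j]\neq0$. Write $a_j=x_j+\delta_ju$ and $b_j=x_{j+1}+\delta_{j+1}\bar u$. By \eqref{eq:W}, the last bracket in \eqref{eq:G} is
\[
[a_j,b_j]=\frac{[y_j,a_j][\eta_j,b_j]}{[y_j,\eta_j]}-\frac{[\eta_j,a_j][y_j,b_j]}{[y_j,\eta_j]} .
\]
We expand the product over $j$. Suppose that the first term is chosen at $j$ and the second at $j-1$, with indices read cyclically. The brackets containing $\delta_j$ then combine to $[y_j,x_j\pm u][y_{j-1},x_j\pm\bar u]$, which is independent of $\delta_j$. Because of the prefactor $\delta_j$, the sum over $\delta_j$ vanishes.

Thus the same term must be chosen for all $j$. In both remaining cases the sums are given by \eqref{eq:sum}. When the first term is chosen we sum over $\delta_2,\dots,\delta_{L+1}$, and use $\prod_j\delta_j=-\prod_j\delta_{j+1}$. The result is
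\[
G=\Bigl(s(2u)^L\prod_j[y_j,x_{j+1}\pm\bar u]-(-s(2\bar u))^L\prod_j[y_j,x_j\pm u]\Bigr)\prod_jc(2x_j).
\]
Inserting this into \eqref{eq:BA} and applying \eqref{eq:contig} proves the claim.
\end{proof}

\section{Vanishing eigenvalue}
\label{sec:zero}

\paragraph{An anticommuting symmetry.} Since $N$ is even, the shift by $\pi/2$ preserves both $\mathcal X$ and $\mathcal X'$. Let $\Pi$ be the involution that shifts all $L$ spins of a row by $\pi/2$. It commutes with $T(u)$ and $T'(u)$, because $r_u,t_u$ and $c$ are $\pi$-periodic.

In \eqref{eq:A}, this shift leaves the brackets with $j<L$ unchanged. In the bracket with $j=L$ the two arguments move in opposite directions, and the bracket changes sign. Therefore
\begin{equation}
\Pi A(v)=-A(v)\Pi .
\label{eq:anti}
\end{equation}

\begin{proposition}
\label{prop:zero}
For all $v$ and all $-1<p<1$ we have $A(v)\Psi=0$.
\end{proposition}

\begin{proof}
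Set $u=\lambda/2$. By the Perron--Frobenius theorem, $\Pi\Psi=\Psi$. By \eqref{eq:anti} and proposition \ref{prop:intertwine}, the vector $\Phi=A(v)\Psi$ satisfies
\[
\Pi\Phi=-\Phi,\qquad T'(u)\Phi=\Lambda(u)\Phi .
\]
Hence $\Phi=0$ whenever the spectral radius $\Lambda'_-$ of $T'(u)$ on the subspace $\Pi=-1$ is smaller than $\Lambda(u)$. The Perron--Frobenius theorem gives $\Lambda'_-<\Lambda'$, where $\Lambda'$ is the largest eigenvalue of $T'(u)$.

We show that $\Lambda'\leq\Lambda(u)$ at $p=0$. There $S=1$ and $W_u(x,y)=r_u(x-y)$. Let $\hat r(k)=\sum_{d\in\mathcal X}r_u(d)e^{2\ii kd}$. We multiply the relation $r_u(z+\lambda)\sin(z+u)=r_u(z-\lambda)\sin(z-u)$ by $e^{\ii(2k+1)z}$ and sum over $z\in\mathcal X'$. This gives the self-duality relation of \cite{fz},
\[
\hat r(k+1)\sin\bigl((2k+1)\lambda+\bar u\bigr)=\hat r(k)\sin\bigl((2k+1)\lambda-\bar u\bigr).
\]
As $\hat r(0)>0$, all the Fourier coefficients are positive.

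After a translation of all spins by $\lambda$, the matrix $T'(u)$ differs from $T(u)$ only on the seam, where $r_u(y_L+x_1)$ is replaced by $r_u(y_L+x_1+2\lambda)$. Expand every edge weight in $\tr T(u)^M$ in its Fourier series, and sum over the spins. Each spin sum gives $0$ or $N$, so the trace becomes a sum of non-negative terms. The same expansion of $\tr T'(u)^M$ consists of the same terms multiplied by phases. Hence $\tr T'(u)^M\leq\tr T(u)^M$, and the limit $M\to\infty$ gives $\Lambda'\leq\Lambda(u)$.

We conclude that $\Lambda'_-<\Lambda(u)$ at $p=0$, and by continuity for small $|p|$. Thus $A(v)\Psi=0$ for small $|p|$. The Perron--Frobenius eigenvalue is simple, so $\Psi$, normalised by the sum of its components, is real-analytic in $p\in(-1,1)$. So is $A(v)$, and the identity extends to the whole interval.
\end{proof}

\paragraph{Periodicity.} We introduce the function
\[
P(u)=\bigl(D(u)D(\bar u)\bigr)^L\Lambda(u).
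\]
Since $\Psi$ does not depend on $u$, it is a linear combination of products of theta functions. In particular, it is entire of finite order.

\begin{corollary}
\label{cor:period}
We have $P(u+2\lambda)=(-1)^LP(u)$.
\end{corollary}

\begin{proof}
Apply proposition \ref{prop:TQ} to $\Psi$, and use $s(2u)=2\sigma(u)\sigma(u+\pi/2)$. This gives
\[
\frac{\Lambda(u+\lambda)}{\Lambda(u-\lambda)}=\left(-\frac{\sigma(u)\,\sigma(\bar u+\pi/2)}{\sigma(u+\pi/2)\,\sigma(\bar u)}\right)^L .
\]
The claim follows from $D(u+\lambda)/D(u-\lambda)=\sigma(u+\pi/2)/\sigma(u)$, applied to $u$ and to $\bar u$.
\end{proof}

\section{Determination of the eigenvalue}
\label{sec:eigenvalue}

We first combine corollary \ref{cor:period} with the inversion relation to obtain a closed equation for $P$. We then select its correct solution for $p$ near $1$, and continue the result analytically. Until the end of section \ref{sec:zeroes} we assume that $p=e^{-\beta}$ with $\beta>0$.

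\subsection{The inversion identity}

\paragraph{Imaginary period.} Under $u\to u+\ii\beta/2$, the two ratios in \eqref{eq:rec} are exchanged and multiplied by $-e^{2\ii z}$. It follows that
\[
W_{u\pm\ii\beta/2}(x,y)=e^{\pm\ii(x^2+y^2)/\lambda}\,W_u(-x,y),\qquad x,y\in\mathcal X.
\]
The phases cancel in \eqref{eq:T}, so that $T(u+\ii\beta/2)_{y,x}=T(u)_{-y,x}$. They also cancel in \eqref{eq:inv} at $a=b=0$. The Perron--Frobenius vector satisfies $\Psi(-x)=\Psi(x)$. Hence both $\Lambda$ and $\chi$ have the periods $\pi$ and $\ii\beta/2$.

The function $\sigma(u)$ is a multiple of $\theta_1(u,p^{1/2})$, with simple zeroes on the lattice generated by these periods. Comparing infinite products, we obtain
\begin{equation}
D(u)D(-u)=\prod_{k=1}^{N}\sigma\bigl(u+(2k-1)\lambda\bigr)\propto\vartheta_2(u).
\label{eq:DD}
\end{equation}
Here and below, $\propto$ means equality up to a non-zero factor independent of $u$.

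The next formula is known \cite{km,baxter02}. We include a short proof.

\begin{lemma}
\label{lem:chi}
We have $\chi(u)\propto D(u)D(-u)/\bigl(D(\lambda+u)D(\lambda-u)\bigr)$.
\end{lemma}

\begin{proof}
Let $0\leq m<N/2$. By \eqref{eq:contig} and $W_0=1$, the weight $W_{-2m\lambda}(y,x)$ is a multiple of a product of $2m$ brackets with first argument $y$. As functions of $y$, these brackets lie in a fixed space of dimension two. The matrix $W_{-2m\lambda}$ therefore has rank at most $2m+1<N$. Since $W_{(2m+2)\lambda}$ is finite, \eqref{eq:inv} shows that $\chi$ vanishes at $u=-(2m+1)\lambda$.

By parity and periodicity, $\chi$ vanishes at all zeroes of $D(u)D(-u)$, and these are simple. Moreover, $\chi(u)D(\lambda+u)D(\lambda-u)$ is entire. The ratio of the two sides of the claim is thus an entire elliptic function, hence constant. It is non-zero because $\chi(0)=1$.
\end{proof}

\begin{lemma}
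\label{lem:inv}
As $u\to0$ we have $\Lambda(u)\Lambda(u+\lambda)=\chi(u)^L+O(u^{2L})$.
\end{lemma}

\begin{proof}
For $v=u+\lambda$, the $j$-th factor $U$ in \eqref{eq:TT} is
\[
U_j=\sum_zS(z)\,W_{\lambda-u}(y_{j-1},z)W_{\lambda+u}(x_j,z)\;W_u(y_j,z)W_{-u}(x_{j+1},z).
\]
Call $j$ matched if $y_{j-1}=x_j$. This condition is $L$-periodic in $j$. If $j+1$ is matched, the last two weights cancel, and \eqref{eq:inv} gives $U_j=\chi(u)\delta_{y_{j-1},x_j}/S(x_j)$. Hence, in a non-zero matrix entry, either all $j$ are matched or none is. The entries of the first kind form the matrix $\chi(u)^LT(0)$.

If $j$ is not matched, then by \eqref{eq:inv} we may subtract $1$ from the product of the last two weights without changing $U_j$. The resulting factor is $O(u)$. The product of the first two weights is also $O(u)$, by \eqref{eq:initial}. Thus $U_j=O(u^2)$, and
\[
T(u)T(u+\lambda)=\chi(u)^LT(0)+O(u^{2L}).
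\]
Finally, $\Lambda(0)=1$, because $T(0)$ is a permutation matrix and $\Psi$ is positive.
\end{proof}

\begin{proposition}
\label{prop:ising}
The function $P$ satisfies the inversion identity of the Ising model,
\begin{equation}
P(u)P(u+\lambda)\propto F(u),\qquad F(u)=\vartheta_2(u)^{2L}+(-1)^L\vartheta_1(u)^{2L}.
\label{eq:ising}
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:DD} and lemma \ref{lem:chi}, there is a constant $K\neq0$ with
\begin{equation}
P(u)P(u+\lambda)=K\,\vartheta_2(u)^{2L}\,\Lambda(u)\Lambda(u+\lambda)/\chi(u)^L .
\label{eq:PP}
\end{equation}
Let $\Delta(u)=P(u)P(u+\lambda)-KF(u)$. By lemma \ref{lem:inv}, $\Delta$ vanishes to order at least $2L$ at $u=0$. We have $\vartheta_1(u+\lambda)=\vartheta_2(u)$ and $\vartheta_2(u+\lambda)=-\vartheta_1(u)$. Together with corollary \ref{cor:period}, this gives $\Delta(u+\lambda)=(-1)^L\Delta(u)$. Hence $\Delta$ also vanishes to order at least $2L$ at $u=\lambda$.

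The function $\Delta/\vartheta_2^{2L}$ has the period $2\lambda$, and by \eqref{eq:PP} also the period $\ii\beta/2$. Modulo these periods, $\vartheta_2$ has a single simple zero, at $u=\lambda$. The function is therefore entire, hence constant, and it vanishes at $u=0$.
\end{proof}

\subsection{Location of the zeroes}
\label{sec:zeroes}

We have
\[
\frac{\vartheta_1(u)}{\vartheta_2(u)}=\tan Nu\prod_{n\geq1}\prod_{\pm}\frac{1-p^{Nn}e^{\pm2\ii Nu}}{1+p^{Nn}e^{\pm2\ii Nu}} .
\]
Every factor has modulus less than one if $\cos(2N\re u)>0$, and greater than one if $\cos(2N\re u)<0$. All zeroes of $F$ therefore lie on the lines $\re u\in\lambda/2+\lambda\mathbb Z$. It remains to decide how they are shared between $P(u)$ and $P(u+\lambda)$.

\begin{lemma}
\label{lem:lowT}
If $\beta$ is small enough, then $\Lambda(u)\neq0$ on the line $\re u=\lambda/2$.
\end{lemma}

\begin{proof}
Poisson summation gives
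\[
s(x)\propto\sum_{n\in\mathbb Z}(-1)^ne^{-(x-\pi/2-n\pi)^2/\beta},\qquad c(x)\propto\sum_{n\in\mathbb Z}e^{-(x-\pi/2-n\pi)^2/\beta}.
\]
As $\beta\to0$, the term $n=0$ dominates uniformly in the strip $\lambda/2\leq\re x\leq\pi-\lambda/2$. Let $g$ be the $\pi$-periodic function with $g(d)=d(\pi-d)$ on $[0,\pi]$. Then \eqref{eq:rec} shows that both $r_u(d)$ and $t_u(d)$ are of the form
\[
e^{-u\,g(d)/(\lambda\beta)}\bigl(1+o(1)\bigr),
\]
uniformly on the line $\re u=\lambda/2$. Moreover, $S(x)e^{-g(2x)/\beta}$ stays bounded.

Conjugate $T(u)$ by the diagonal matrix with entries $\prod_jS(x_j)^{1/2}$. The resulting matrix has the entries
\[
\tilde T(u)_{yx}=C_{yx}\exp\Bigl(-\frac1{\lambda\beta}\sum_j\bigl(u\,\mathcal E(y_j,x_j)+\bar u\,\mathcal E(y_j,x_{j+1})\bigr)\Bigr)\bigl(1+o(1)\bigr),
\]
where $C_{yx}$ is bounded and independent of $u$, and
\[
\mathcal E(x,y)=g(x-y)+g(x+y)-\tfrac12g(2x)-\tfrac12g(2y).
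\]
The function $\mathcal E$ is symmetric, and is even and $\pi$-periodic in each variable. For $0\leq y\leq x\leq\pi/2$ it equals $\pi(x-y)$. Hence $\mathcal E\geq0$.

If all the $\mathcal E$ in an entry vanish, then that entry is $C_{yx}+o(1)$. Otherwise it is $o(1)$. In both cases $\tilde T(u)_{yx}-\tilde T(\lambda/2)_{yx}\to0$ uniformly on the line. The number $\Lambda(u)-\Lambda(\lambda/2)$ is an eigenvalue of $\tilde T(u)-\tilde T(\lambda/2)$, so it also tends to zero uniformly. On the other hand, $\Lambda(\lambda/2)\geq T(\lambda/2)_{00}=1$.
\end{proof}

\subsection{The product formula}

\paragraph{Proof of theorem \ref{thm:main}(i).} Let $p=e^{-\beta}$ with $\beta$ as in lemma \ref{lem:lowT}, and set
\[
Q(u)=\bigl(\vartheta_3(u)\vartheta_4(u)\bigr)^L\prod_{m=1}^L\bigl(1+\omega_m\xi(u)\bigr).
\]
This function is entire of finite order and has the period $2\lambda$.

Put $Y=\vartheta_1/\vartheta_2$. In terms of the Jacobi elliptic functions with complementary modulus $k'$, we have $\xi=\mathrm{sn}\,\mathrm{cn}/\mathrm{dn}$ and $Y^2=k'\mathrm{sn}^2/\mathrm{cn}^2$. The identity $\mathrm{dn}^2=(\mathrm{cn}^2+k'^2\mathrm{sn}^2)(\mathrm{cn}^2+\mathrm{sn}^2)$ gives $\xi^{-2}=1+k'^2+k'(Y^2+Y^{-2})$. Therefore
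\[
\prod_{m=1}^L(1-\omega_m^2\xi^2)=(k'\xi^2)^L\prod_{m=1}^L(Y^2+Y^{-2}+2\cos\varphi_m)=\Bigl(\frac{k'\xi^2}{Y^2}\Bigr)^L\bigl(1+(-Y^2)^L\bigr)^2 .
\]
Under $u\to u+\lambda$, the product $\vartheta_3\vartheta_4$ is invariant and $\xi$ changes sign. Since $\vartheta_3\vartheta_4\,\xi/Y\propto\vartheta_2^2$, we obtain $Q(u)Q(u+\lambda)\propto F(u)^2$.

None of the $\vartheta_i$ vanishes on the line $\re u=\lambda/2$. On this line $\xi$ is real, because $\xi(\lambda-u)=\xi(u)$. As $\xi(\lambda/2)>0$, it is positive on the whole line, and $Q$ has no zero there.

By proposition \ref{prop:ising} and lemma \ref{lem:lowT}, the function $P^2$ has the same two properties: it satisfies $P(u)^2P(u+\lambda)^2\propto F(u)^2$, and it has no zero with $\re u\in\lambda/2+2\lambda\mathbb Z$. The zeroes of both $P^2$ and $Q$ are therefore exactly those of $F^2$ with $\re u\in-\lambda/2+2\lambda\mathbb Z$, counted with multiplicity. By Hadamard's theorem, $P^2/Q=e^f$ for a polynomial $f$. Since $f(u)+f(u+\lambda)$ is constant, so is $f$.

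This proves \eqref{eq:main} up to a constant factor, and both sides equal $1$ at $u=0$. Thus \eqref{eq:main} holds for all $p$ close to $1$. For fixed $0<u<\lambda$, both sides are real-analytic in $p\in(-1,1)$, because $\Lambda(u)$ is a simple eigenvalue and $\omega_m^2=(1-k')^2+4k'\sin^2(\varphi_m/2)>0$. Hence \eqref{eq:main} holds for all $p$. It extends to all $u$ since both sides are meromorphic. \qed

\paragraph{Proof of theorem \ref{thm:main}(ii).} We continue in $p$ to the complex disc $|p|<1$. The Taylor coefficients of $T(u)$ at $u=\lambda$ are holomorphic there. We have $\Lambda(\lambda)=1$, $\xi(\lambda)=0$, $\omega_{L+1-m}=\omega_m$ and $\omega(\pi)=1+k'$. By \eqref{eq:main}, the Taylor coefficients of $\Lambda(u)$ are therefore polynomials in the $\omega_m$ with $m\leq L/2$, whose coefficients are holomorphic in the disc.

Stack the Taylor coefficients of $T(u)-\Lambda(u)$ into a matrix with $N^L$ columns. A common eigenvector with eigenvalue $\Lambda(u)$ exists if and only if all maximal minors of this matrix vanish. This property is preserved under analytic continuation.

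For $m\leq L/2$ we have $0<\varphi_m<\pi$ and $\omega_m^2=(k'-e^{\ii\varphi_m})(k'-e^{-\ii\varphi_m})$. The modular function $k'^2$ is a covering map from the upper half-plane onto $\mathbb C\setminus\{0,1\}$. Its square root $k'$ is thus a covering map onto $\mathbb C\setminus\{0,\pm1\}$. Consequently, each of these $\omega_m^2$ has a simple zero in $0<|p|<1$ at which the others do not vanish. Continuation around this zero reverses the sign of $\omega_m=\omega_{L+1-m}$ only. Doing so for all $m\in I$ turns $\Lambda$ into $\Lambda_I$. \qed

\subsection{The critical point}

\paragraph{Proof of corollary \ref{cor:free}.} For $0<u<\lambda$ both $\xi$ and $\rho$ are positive, and the logarithm of \eqref{eq:main} is a Riemann sum for the stated integral. Replacing \eqref{eq:twist} by periodic boundary conditions changes one edge weight in each entry of $T(u)$. The largest eigenvalue then changes by a factor that is bounded above and below uniformly in $L$.

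The product formula $k'=\prod_{n\geq1}\bigl((1-q^{2n-1})/(1+q^{2n-1})\bigr)^4$, with $q=p^{N/2}$, shows that $\mu=1-k'$ vanishes only at $p=0$, and that $\mu=8p^{N/2}(1+O(p))$. The integrand is therefore analytic except at $(p,\varphi)=(0,0)$.

Near this point we substitute $y=2\sqrt{k'}\sin(\varphi/2)$, so that $\omega^2=\mu^2+y^2$. The part of the integrand that is even in $\omega$ is analytic. The odd part, including the Jacobian, is $\sqrt{\mu^2+y^2}$ times a convergent power series in $y^2$ and $p$ with constant term $\frac12\sin2Nu$. Termwise integration over a small interval $|y|\leq y_0$ gives an analytic function plus
\[
-\tfrac12\sin(2Nu)\,\mu^2\ln|\mu|\,\bigl(1+O(p)\bigr).
\]
Division by $4\pi$ yields the stated singularity.

For $p\neq0$, let $f_n$ be the Fourier coefficients of $\ln(1+\omega(\varphi)\xi)$. Then \eqref{eq:main} gives
\[
\ln\Lambda-L\ln\kappa=L\sum_{n\geq1}(-1)^nf_{nL}.
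\]
In the strip $|\operatorname{Im}\varphi|\leq|\ln k'|$ we have $\re\omega^2>0$, except at the simple zeroes $\varphi\in\pm\ii\ln k'+2\pi\mathbb Z$ of $\omega^2$. These square-root branch points are the only singularities in the strip. Darboux's theorem gives $f_n\sim-Cn^{-3/2}e^{-n|\ln k'|}$ with $C\neq0$, which proves the last claim. \qed

\paragraph{Proof of corollary \ref{cor:chain}.} Set $p=0$ and $h_n=\sum_{m=1}^{N-1}e^{2\pi\ii mn/N}/\sin(\pi m/N)$. A geometric sum gives $h_n-h_{n-1}=-2\cot((2n-1)\lambda)$. For $0<n<N$, we obtain from \eqref{eq:rec}
\[
r_u(2n\lambda)=1+u(h_n-h_0)+O(u^2),\qquad r_{\lambda-u}(2n\lambda)=\frac{u}{\sin(\pi n/N)}+O(u^2).
\]
Hence $T(\lambda-u)=1-u(H+Lh_0)+O(u^2)$. The off-diagonal entries of $H$ are non-positive, so its positive eigenvector $\Psi$ is the ground state. By \eqref{eq:main} we have $\Lambda(\lambda-u)=\Lambda(u)$, and
\[
E_0=-Lh_0-\frac{\mathrm d\Lambda}{\mathrm du}(0)=-Lh_0-L\sum_{m=1}^{N-1}(-1)^m\cot m\lambda-N\sum_{m=1}^L\sin\frac{\varphi_m}2 .
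\]
The last sum equals $1/\sin(\pi/2L)$. The identity $1/\sin2x=\cot x-\cot2x$ gives $h_0=\sum_{m=1}^{N-1}\cot m\lambda$, and \eqref{eq:energy} follows. The same calculation with $\Lambda_I$ gives the excited levels. \qed

\section{Conclusion}
\label{sec:conclusion}

We have extended the Onsager--Kaufman product to the Kashiwara--Miwa models with an even number of states and charge-conjugation boundary conditions. The formula holds at every size and for every nome, and it determines the free energy, its singularity and the finite-size corrections without further hypotheses.

Several questions remain. Theorem \ref{thm:main} produces only those Ising eigenvalues in which fermions are excited in pairs of opposite momenta. We expect the whole even sector of the Ising spectrum to occur, and analytic continuation in inhomogeneity parameters may give access to it. An explicit map from Ising states to the kernel of $A(v)$ would explain the coincidence and might lead to correlation functions. Finally, our argument does not apply to odd $N$, where the symmetry $\Pi$ is absent.

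\end{document}
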